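\documentclass[11pt]{article}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Ft{{\cal F}t}

\begin{document}
\title{$V_{ud}$ AND THE FIRST ROW OF THE CKM MATRIX}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The largest error in the standard determination of $|V_{ud}|$ from superallowed $\beta$ decays comes from a nuclear correction linear in the positron energy. Its magnetic part and a term of order $Z\alpha^2$ in use since 1987 are shown to be two pieces of one amplitude. This amplitude is calculated in a Coulomb field, and the two pieces are found to cancel to a large extent. With estimates of the vector-current terms, a correction of $(9.6 \pm 4.4) \times 10^{-4}$ is replaced by $(-1.3 \pm 1.5) \times 10^{-4}$. With other inputs unchanged, $|V_{ud}| = 0.97407(23)$ and the first-row unitarity sum is $0.9991(6)$.
\end{abstract}

\section{Introduction}

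The sharpest test of the unitarity of the Cabibbo--Kobayashi--Maskawa (CKM) matrix is the relation
\be
\Sigma \equiv |V_{ud}|^2 + |V_{us}|^2 + |V_{ub}|^2 = 1~.
\ee
A 2004 review \cite{Rosner} quoted $|V_{ud}| = 0.9740(5)$ and did not regard this test as settled. The latest survey of nuclear $0^+ \to 0^+$ decays \cite{HT} leads to $|V_{ud}| = 0.97367(32)$ and, with $|V_{us}| = 0.22431(85)$, to $\Sigma = 0.9984(7)$ \cite{PDG}. New calculations of long-distance radiative corrections \cite{Cao,Crosas} are now available. The update of Ref.\ \cite{Cao} lowers these numbers to $0.97354(31)$ and $0.9981(7)$.

We shall be concerned with two corrections used in the survey. One is Gorchtein's energy-dependent nuclear term \cite{Gor}, whose 100\% uncertainty is the largest single error in $|V_{ud}|$. The other is the part of the $Z\alpha^2$ correction \cite{Sirlin} proportional to $1/M$, where $M$ is the nucleon mass. It is of similar size but carries no error. Cao, Hill, Plestid, and Vander Griend \cite{Cao} have stressed that the short-distance $Z\alpha^2$ term depends on nuclear structure and needs to be recalculated.

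The two corrections cannot be independent. Gauge invariance requires a short-distance effect to depend on the positron energy $E$ and the Coulomb energy $V$ through $E-V$. We derive one formula, Eq.\ (\ref{eq:main}), for the magnetic term which dominates both. It reproduces the 1987 result for a free point nucleon. For a bound nucleon of finite size it gives a correction about eight times smaller.

The closest other work is the dispersive treatment of the nuclear $\gamma W$ box \cite{SG}, which omits the Coulomb field from the loop, and the effective theory of Ref.\ \cite{EFT}. The latter has just been evaluated {\it ab initio} for many nuclei \cite{abinitio}. It retains operators of order $\alpha/M$, $\alpha E$, and $\alpha^2$. The magnetic term considered here is of the next order, $\alpha E/M$ and $Z\alpha^2/MR$, where $R$ is the nuclear radius.

The formulas of Secs.\ 3--5 are derived for one-body currents, to first order in $E$ and $V$. The numbers in Secs.\ 6--8 also use an independent-particle description of the nucleus, and their errors are my estimates, not rigorous bounds.

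\section{$V_{ud}$ from nuclear decays: Two corrections}

One determines $V_{ud}$ from \cite{HT}
\be
|V_{ud}|^2 = \frac{2984.43~{\rm s}}{\Ft\,(1 + \Delta_R^V)}~,~~~
\Ft = ft\,(1 + \delta_R')(1 + \delta_{NS} - \delta_C)~,
\ee
where $\Delta_R^V = 0.02467(22)$ \cite{SGPR}. Let $Z$ be the charge of the daughter. For a uniform sphere of radius $R$, the $1/M$ terms included in $\delta_R'$ are \cite{Sirlin,Hayen}
\be \label{eq:S}
\delta_S = \frac{3 Z \alpha^2}{\pi M R} \left\{ g_A \mu_V \left[ \ln MR + \gamma_E - 1 + \frac{\pi}{4MR} \right] - \left[ \ln MR + \gamma_E - \frac12 + \frac{\pi}{2MR} \right] \right\}.
\ee
Here $\gamma_E$ is Euler's constant, $\mu_V = \mu_p - \mu_n = 4.706$, and $g_A \mu_V = 6.0$. The first bracket comes from the axial current and the second from the vector current. Numerically $\delta_S$ makes up about 90\% of the short-distance term tabulated in Ref.\ \cite{Cao}.

The energy-dependent term included in $\delta_{NS}$ is \cite{Gor}
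\be \label{eq:E}
\delta_E = (8 \pm 8) \times 10^{-5}~(Q_{EC}/{\rm MeV})~.
\ee
It is the mean of a dimensional estimate and a much larger Fermi-gas estimate. The latter is dominated by a term proportional to $g_A \mu_V$.

We neglect the electron mass, so the mean positron and neutrino energies are $\bar E = \bar E_\nu = E_0/2$, where $E_0$ is the end point. The mean Coulomb energy at the decaying nucleon is taken from the displacement energy:
\be
\bar V = E_0 + m_n - m_p~.
\ee
This agrees with $6Z\alpha/5R$ to about 5\%. Note that $\bar E - \bar V$ is {\it negative} in all these decays.

\section{Axial current: A commutator sum rule}

The weak vertex for $p \to n e^+ \nu$ is $\tau_- \, \nu^\dagger (1 - g_A \vec\sigma_N \cdot \vec\sigma) \psi$. The two-component lepton wave functions obey
\be \label{eq:weyl}
\vec\sigma \cdot \vec p \; \psi = U \psi~,~~~ U \equiv E - V(\vec y)~,~~~
\vec\sigma \cdot \vec p \; \nu = - E_\nu \nu~.
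\ee
The Gamow--Teller term contributes to a $0^+ \to 0^+$ transition when the positron exchanges a photon with the magnetic moment $(e/2M) \mu \vec\sigma_N$ of a nucleon.

Consider first one nucleon, with intermediate excitation energy $\omega$. It is a proton before the decay and a neutron afterward. The spin-independent part of the time-ordered product of $\mu \sigma_N^k$ at time $t$ and $\sigma_N^j$ at time 0 is $\delta^{jk} e^{-i\omega|t|} [\mu_n \theta(t) + \mu_p \theta(-t)]$. At imaginary photon energy $k_0 = i\epsilon$, its Fourier transform $\delta^{jk} \tilde\mu$ is given by
\be \label{eq:mu}
i \tilde\mu = \frac{(\mu_p + \mu_n)\, \omega - i \mu_V \epsilon}{\epsilon^2 + \omega^2}~.
\ee

In a nucleus one sums over intermediate states. The part even in $\epsilon$ then contains the familiar one- and two-nucleon terms of $\delta_{NS}$. The part odd in $\epsilon$ involves the difference of the two time orderings, so its total strength is an equal-time commutator, as in the Ikeda and Adler sum rules \cite{sumrule}. For a $0^+ \to 0^+$ transition,
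\be \label{eq:comm}
\langle f | \Big[ \sum_a \mu_a \sigma_a^k \delta(\vec y - \vec x_a),
\sum_b \sigma_b^j \tau_{-,b} \delta(\vec x - \vec x_b) \Big] | i \rangle
= - \mu_V \delta^{jk} \delta(\vec x - \vec y) M_F \rho_W(\vec x)~.
\ee
Here $M_F$ is the Fermi matrix element and $\rho_W$ is the transition density, normalized to 1. Terms with $a \ne b$ commute, and the remaining spin-dependent term has no $0^+ \to 0^+$ matrix element. Thus the odd part of Eq.\ (\ref{eq:mu}) holds in any nucleus when averaged over $\omega$ with a weight of total strength 1.

For independent nucleons in a common potential this weight is positive. A transition of the valence nucleon from orbit $a$ to an empty orbit $c$ contributes at $\omega = e_c - e_a$. If $c$ is filled, the same squared matrix element appears in the opposite time ordering with an exchange sign. It therefore enters the commutator with the same sign as before, at $\omega = e_a - e_c$. Pauli blocking removes no strength.

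\section{Axial current: The loop in a Coulomb field}

Place the decaying nucleon at the origin and let $D = \vec k^2 + \epsilon^2$. A magnetic moment $\vec m$ produces the vector potential $i \vec k \times \vec m / D$. The positron line contains the propagator $S = (i\epsilon - U + \vec\sigma \cdot \vec p)^{-1}$. The amplitude relative to the Fermi amplitude is then
\be \label{eq:amp}
a = \frac{g_A e^2}{2M} \int \frac{d\epsilon \, d^3k}{(2\pi)^4} \; i\tilde\mu \; \frac{N}{D}~,
\ee
where $N$ is the scalar part of
\be
\sum_j \sigma^j \left[ S \, e^{i \vec k \cdot \vec y} \, i \vec\sigma \cdot (\vec k \times \hat e_j) \, \psi \right]_{\vec y = 0}~,
\ee
with the leading constant spinor in $\psi$ factored out. The rate changes by a fraction $2a$. We need two identities, the second for the scalar part only:
\be \label{eq:id}
\sum_j \sigma^j \, i \vec\sigma \cdot (\vec k \times \hat e_j) = -2 \vec\sigma \cdot \vec k~,~~~
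\sum_j \sigma^j (\vec\sigma \cdot \vec n) \, i \vec\sigma \cdot (\vec k \times \hat e_j) \to 2 \vec n \cdot \vec k~.
\ee

For $U = 0$ one has $S = S_0(\vec k) = (\vec\sigma \cdot \vec k - i\epsilon)/D$ and $N = 2\vec k^2/D$. As $\omega \to 0$ this gives $2a = (2\alpha/\pi M) g_A (\mu_p + \mu_n) \int dk$. This is the static limit of the usual Born term in $\Delta_R^V$, which checks the sign and normalization of Eq.\ (\ref{eq:amp}).

A space reflection shows that $N(\epsilon,U) = N(-\epsilon,-U)$. The term linear in $U$ is therefore odd in $\epsilon$, and only the commutator contributes to it. Take one Fourier component $U = \tilde U e^{i \vec K \cdot \vec y}$, and set $\vec k' = \vec k + \vec K$ and $D' = \vec k'^2 + \epsilon^2$. There are two contributions.

\noindent
(a) Insertion in the propagator gives $\tilde U S_0(\vec k') S_0(\vec k)$. Its odd part is $-i\epsilon \, \tilde U \, \vec\sigma \cdot (\vec k + \vec k')/DD'$.

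\noindent
(b) Insertion in the external line multiplies $\psi$ by $\tilde U \, \vec\sigma \cdot \vec K/K^2$. The propagator is then $S_0(\vec k')$, whose odd part is $-i\epsilon/D'$.

\noindent
Using Eq.\ (\ref{eq:id}) and the odd part of Eq.\ (\ref{eq:mu}), one finds
\be \label{eq:aI}
a = - \frac{g_A \mu_V e^2}{M} \, \tilde U \int \frac{d\epsilon}{(2\pi)^4} \frac{\epsilon^2}{\epsilon^2 + \omega^2} \, I~,~~~
I = \int d^3k \left[ \frac{\vec k \cdot (\vec k + \vec k')}{D^2 D'} - \frac{\vec k \cdot \vec K}{K^2 D D'} \right].
\ee

In the first term of $I$ we substitute $\vec k^2 = D - \epsilon^2$ and $2 \vec k \cdot \vec K = D' - D - K^2$. In the second, the symmetry $\vec k \to -\vec k'$ allows us to replace $\vec k \cdot \vec K$ by $-K^2/2$. Then
\be
I = \int d^3k \left[ \frac{2}{DD'} + \frac{1}{2D^2} - \frac{K^2 + 4\epsilon^2}{2 D^2 D'} \right]
= \frac{4\pi^2}{K} \arctan \frac{K}{2|\epsilon|}~.
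\ee
The last two terms cancel because $\int d^3k/D^2 = \pi^2/|\epsilon|$ and $\int d^3k/D^2D' = \pi^2/[|\epsilon|(K^2 + 4\epsilon^2)]$. To return to position space we use
\be \label{eq:arctan}
\frac{2\epsilon}{K} \arctan \frac{K}{2\epsilon}
= \int_0^\infty dy \, 2\epsilon \, e^{-2\epsilon y} \, \frac{\sin Ky}{Ky}
= \int_0^1 \frac{\epsilon^2 \, d\lambda}{\epsilon^2 + \lambda^2 K^2/4}~.
\ee

Let ${\cal V}(y)$ be the Coulomb energy at distance $y$ from the decaying nucleon, averaged over directions and over $\rho_W$, so that ${\cal V}(0) = \bar V$. The correction to the rate is
\be \label{eq:main}
\delta_A = \frac{2 \alpha g_A \mu_V}{\pi M} J~,~~~
J = \int_0^{\Lambda_0} \frac{\epsilon \, d\epsilon}{\epsilon^2 + \omega^2}
\int_0^\infty dy \, 2\epsilon \, e^{-2\epsilon y} \, [{\cal V}(y) - E]~.
\ee
The cutoff $\Lambda_0$ defines the constant accompanying the ultraviolet logarithm, and is calculated below. Equation (\ref{eq:main}) is our main result. It says that the correction measures the positron's local kinetic energy within a distance $1/2\epsilon$ of the decay.

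Separating the logarithm with the last form of Eq.\ (\ref{eq:arctan}), we have
\be \label{eq:J}
J = (\bar V - E) \ln \frac{\Lambda_0}{\omega} - \bar V H(\omega)~,~~~
H = \left\langle \int_0^1 d\lambda \; g \left( \frac{\lambda K}{2\omega} \right) \right\rangle~,~~~
g(x) = \frac{x^2 \ln x}{x^2 - 1}~.
\ee
The average is over $K$ with weight $F_{\rm ch}(K) F_W(K) \, dK$, where $F_{\rm ch}$ and $F_W$ are the nuclear charge and weak form factors. Corrections to Eq.\ (\ref{eq:J}) are powers of $\omega$ and $K$ divided by $M$ or by the scale of the nucleon form factors.

\section{The constant $\Lambda_0$; comparison with earlier results}

The constant $\Lambda_0$ is a property of the nucleon and may be found at $K = 0$. The integrand of $I$ is then $8\vec k^2/3D^3$, and the logarithm in Eq.\ (\ref{eq:J}) is
\be \label{eq:L}
L = \frac{1}{4\pi^2} \int d\epsilon \, d^3k \, \frac{\epsilon^2}{\epsilon^2 + \omega^2} \frac{8 \vec k^2}{3D^3}
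= \int dk \, \frac{k(k + \omega/3)}{(k + \omega)^3}~.
\ee
Write $D = Q^2$ and divide the integral at $Q_1$, with $\omega \ll Q_1 \ll M$. The region $Q < Q_1$ gives $\ln (Q_1/2\omega) - 3/4$.

For $Q > Q_1$ we use the relativistic nucleon pole. This replaces $\omega$ by $Q^2/2M$ and supplies the product $F(Q^2)$ of the normalized axial and isovector magnetic form factors. After the angular integration this region gives
\be
\int_{Q_1}^\infty \frac{dQ}{Q} F h~,~~~ h = \frac{2z + z^2}{3}~,~~~
z = \left( \sqrt{1 + \frac{Q^2}{4M^2}} - \frac{Q}{2M} \right)^2.
\ee
For $F = 1$ the integral is elementary in $z$ and equals $\ln(M/Q_1) - 3/4$. Hence
\be \label{eq:Lam}
\Lambda_0 = \frac{M}{2} \, e^{-3/2 - \xi}~,~~~ \xi = \int_0^\infty \frac{dQ}{Q} (1 - F) \, h~.
\ee

Now take a free point nucleon ($\omega \to 0$, $\xi = 0$) at the center of a uniform sphere, and keep only the term in $V$. Equation (\ref{eq:main}) weights each Fourier component of $V$ by $\ln(2\Lambda_0/K) + 1 = \ln(M/K) - 1/2$. For this geometry $V(0) = 3Z\alpha/2R$ and $\langle \ln KR \rangle = 1/2 - \gamma_E$, so that
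\be
\delta_A \to \frac{3 Z \alpha^2 g_A \mu_V}{\pi M R} \left( \ln MR + \gamma_E - 1 \right)~.
\ee
This is the axial term of Eq.\ (\ref{eq:S}), with the same sign, logarithm, and constant; only the power correction $\pi/4MR$ has been dropped. The traditional term is thus the $V$ part of Eq.\ (\ref{eq:main}) for an unbound point nucleon.

If instead we set $V = 0$, the weight in Eq.\ (\ref{eq:L}) is that of the dispersion relation of Refs.\ \cite{Gor,SG}. The magnetic term in $\delta_E$ is thus the $E$ part of Eq.\ (\ref{eq:main}).

For positron emission we find this term to be {\it negative}: $-3.0 \times 10^{-5} L \, (E/{\rm MeV})$. The Fermi-gas estimate \cite{Gor} is $+2.8 \times 10^{-4} (E/{\rm MeV})$. Our sign is tied by gauge invariance to the positive sign of Eq.\ (\ref{eq:S}). Moreover, with the strength fixed by Eq.\ (\ref{eq:comm}), a slope of that magnitude would need $L \simeq 9$, whereas we shall find $L \simeq 2$.

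\section{Size of the axial term}

We take $F = (1 + Q^2/0.84~{\rm GeV}^2)^{-4}$. At $Q = 0.05,~0.1,~0.2, \ldots, 6.4$ GeV the values of $(1-F)h$ are 0.011, 0.040, 0.129, 0.291, 0.318, 0.157, 0.051, and 0.014. Their sum times $\ln 2$ gives $\xi \simeq 0.70$, so $\Lambda_0 = 52$ MeV.

For Gaussian nuclear form factors, $F_{\rm ch} F_W = \exp(-K^2R^2/5)$, the same kind of quadrature gives $H = 0.26$, 0.48, 0.82, and 1.25 at $\omega R = 0.56$, 0.28, 0.14, and 0.07. These values are reproduced within 0.03 by
\be
H \simeq \ln \left( 1 + \frac{0.17}{\omega R} \right)~.
\ee

One might expect a strong dependence on $\omega$, but there is little. The inner integral in Eq.\ (\ref{eq:main}) rises from $-E$ at small $\epsilon$ to $\bar V - E > 0$ at large $\epsilon$. It passes through zero at a few MeV, in the range of nuclear excitation energies, so $J(\omega)$ is near a maximum there. For $^{26m}$Al one finds
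\be
J = 1.1,~2.2,~2.4,~2.1,~1.2~{\rm MeV~~~for~~~} \omega = 1,~3,~5,~10,~20~{\rm MeV}.
\ee
Any positive distribution of $\omega$ in this range gives $J$ between 1.1 and 2.4 MeV. (Below about 1 MeV the logarithm is cut off by $E$ itself.) The traditional term corresponds to $J = 17$ MeV.

We adopt $\omega = 10$ MeV, independent of $k$ and $K$, and assign to $J$ an error $\pm \bar V/2$. This combines three estimates in quadrature:

\noindent
(i) The range $1 \le \omega \le 20$ MeV gives $0.25 \bar V$.

\noindent
(ii) A change of $\pm 0.6$ in $\ln \Lambda_0$ gives $0.35 \bar V$. This allows for nucleon excitation, two-body currents, and the choice of $F$. For comparison, a state at $\omega = 300$ MeV with the full strength of the nucleon would contribute only 0.2 to $L$.

\noindent
(iii) We allow $0.2 \bar V$ for power corrections and for the convection current, which lacks the factor $\mu_V$.

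\section{Vector current: Recoil, Pauli hole, nucleon size}

The second bracket of Eq.\ (\ref{eq:S}) has the same logarithm as the first, with $g_A \mu_V$ replaced by $-1$. Gauge invariance again requires a partner proportional to $E$. We include both, to logarithmic accuracy only, by using
\be
\delta_A' = \frac{2\alpha (g_A \mu_V - 1)}{\pi M} J = 2.47 \times 10^{-5} \, (J/{\rm MeV})~,
\ee
and assign a 100\% error to this modification.

Equation (\ref{eq:E}) also covers Coulomb photons. Their two- and three-nucleon effects are contained in the operators of Ref.\ \cite{EFT}. We need them in a form which can be added to the survey's mean-field calculation of $f$.

Hold the nucleons fixed while the positron leaves. For independent nucleons, the correlation between the decay point $\vec x$ and a proton at $\vec y$ is the Pauli hole $-\sum_c \rho_c(\vec x) \rho_c(\vec y)$. Here $\rho_c$ is the product of the valence orbit and a filled proton orbit. Define $\phi_c$ and $\chi_c$ by $-\nabla^2 \phi_c = 4\pi \rho_c$ and $-\nabla^2 \chi_c = \phi_c$. Each term changes $U$ by $\alpha \phi_c$ and is weighted by $\rho_c(\vec x)$.

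Iterating Eq.\ (\ref{eq:weyl}) twice, one finds the second-order scalar part of $\nu^\dagger \psi$ to be
\be
s + \frac{E_\nu}{3} \, \vec x \cdot \nabla u~,~~~{\rm where}~~~ -\nabla^2 u = U~,~~~ \nabla^2 s = \nabla \cdot (U \nabla u)~.
\ee
With $\delta U = \alpha \phi_c$ and $\delta u = \alpha \chi_c$, integration by parts gives
\be
\int \rho_c \, \delta s = \frac{\alpha}{4\pi} \int \nabla \phi_c \cdot (U \nabla \chi_c + \phi_c \nabla u)
= \frac{\alpha}{4\pi} \int \left( \frac32 U \phi_c^2 + \phi_c \nabla V \cdot \nabla \chi_c \right).
\ee
Similarly, $\int \rho_c \, \vec x \cdot \nabla \chi_c = \int \phi_c^2/8\pi$. The rate therefore changes by
\be \label{eq:hole}
\alpha \ell \left[ \frac32 (E - V_x) + \frac16 E_\nu \right]~,
\ee
where
\be
\ell = \frac{1}{2\pi} \sum_c \int \phi_c^2~,~~~
\ell \, V_x = \frac{1}{2\pi} \sum_c \int \left( V \phi_c^2 - \frac23 \phi_c \nabla V \cdot \nabla \chi_c \right).
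\ee

In momentum space $\ell = (4/\pi) \int dq \, P(q)/q^2$, with $P = \sum_c |\tilde\rho_c(q)|^2$. Take oscillator orbits of size $b$, fill the lower shells, and average over the valence shell. With $\zeta = q^2b^2/2$, one has for the $p$, $sd$, and $pf$ shells
\be
e^\zeta P = \frac{\zeta}{3}~,~~~ \frac{2\zeta}{3} - \frac{\zeta^2}{4} + \frac{\zeta^3}{12}~,~~~
\zeta - \frac{3\zeta^2}{4} + \frac{5\zeta^3}{12} - \frac{\zeta^4}{12} + \frac{\zeta^5}{120}~.
\ee
These give $\ell/b = 0.266$, 0.482, and 0.667. For $b = 1.7$, 1.85, and 2.0 fm, one finds $\ell = 0.45$, 0.89, and 1.33 fm.

The hole is mainly a dipole, whose field extends outside the nucleus, so $V_x < \bar V$. To estimate $V_x$, put the dipole charge on a shell of radius $r_0 = \eta R$ inside a uniform sphere. In units of $r_0$, and omitting a factor $\cos\theta$, one has $\phi = r$ and $\chi = r/2 - r^3/10$ inside the shell. Outside, $\phi = 1/r^2$ and $\chi = 1/2 - 1/(10r^2)$. The result is
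\be
V_x = \frac{Z\alpha}{R} \left( \frac32 - \frac{5\eta}{4} + \frac{\eta^2}{2} - \frac{\eta^3}{12} \right).
\ee
This runs from $0.56 \bar V$ to $0.82 \bar V$ as $\eta$ goes from 1 to 1/2. We take $V_x = (0.70 \pm 0.15) \bar V$.

Finally, the decaying nucleon has unit charge before the decay and none after, so the time-even part of its charge is 1/2. Its finite size adds a term of the form (\ref{eq:hole}) with $V_x = \bar V$. The length $\ell$ is now half the mean distance between the charge and the weak vertex. For dipole form factors of mass 0.843 GeV this is $35/(16 \times 0.843~{\rm GeV}) = 0.51$ fm.

We denote the sum of the hole and size terms by $\delta_V$. We assign it a further 50\% error for nucleon motion, other correlations, and center-of-mass effects.

\section{$V_{ud}$ and first-row unitarity}

Table \ref{tab:Ft} shows the ten best-measured decays, with $R$ and $E_0$ taken from Ref.\ \cite{Cao}. We remove $\delta_S + \delta_E$ from the survey values and add $\delta_A' + \delta_V$. We also add the long-distance update $\delta_{LD}$ of Ref.\ \cite{Cao}, which left $\delta_S$ in place.

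\begin{table}[t]
\caption{Corrections (in units of $10^{-4}$) and $\Ft$ values (in s). The last column is the survey value times $1 + \delta_{LD} + \delta_A' + \delta_V - \delta_S - \delta_E$. Averages use the survey errors as weights. \label{tab:Ft}}
\begin{center}
\footnotesize
\begin{tabular}{l c c c c c c c c c c} \hline
Parent & $Z$ & $1/R$ & $E_0$ & $\delta_S$ & $\delta_E$ & $\delta_A'$ & $\delta_V$ & $\delta_{LD}$ & $\Ft$ \cite{HT} & New $\Ft$ \\
 & & (MeV) & (MeV) & & & & & & & \\ \hline
$^{10}$C & 5 & 63.0 & 1.40 & 1.9 & 1.5 & 0.3 & $-0.8$ & 0.7 & 3075.7(4.4) & 3074.7 \\
$^{14}$O & 7 & 59.7 & 2.32 & 2.6 & 2.3 & 0.4 & $-1.0$ & 1.2 & 3070.2(1.9) & 3068.9 \\
$^{26m}$Al & 12 & 50.4 & 3.72 & 4.0 & 3.4 & 0.5 & $-1.5$ & 1.9 & 3072.4(1.1) & 3070.4 \\
$^{34}$Cl & 16 & 46.5 & 4.98 & 5.1 & 4.4 & 0.6 & $-1.8$ & 2.7 & 3071.6(1.8) & 3069.2 \\
$^{34}$Ar & 17 & 45.1 & 5.55 & 5.3 & 4.8 & 0.7 & $-1.9$ & 2.9 & 3075.1(3.1) & 3072.5 \\
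$^{38m}$K & 18 & 44.9 & 5.53 & 5.6 & 4.8 & 0.7 & $-1.9$ & 3.2 & 3072.9(2.0) & 3070.3 \\
$^{42}$Sc & 20 & 43.6 & 5.92 & 6.1 & 5.1 & 0.7 & $-2.4$ & 3.7 & 3071.7(2.0) & 3068.9 \\
$^{46}$V & 22 & 42.4 & 6.54 & 6.6 & 5.6 & 0.8 & $-2.6$ & 4.2 & 3074.3(2.0) & 3071.3 \\
$^{50}$Mn & 24 & 41.8 & 7.12 & 7.1 & 6.1 & 0.9 & $-2.7$ & 4.8 & 3071.1(1.6) & 3067.9 \\
$^{54}$Co & 26 & 41.4 & 7.73 & 7.7 & 6.6 & 0.9 & $-2.8$ & 5.5 & 3070.4(2.5) & 3067.1 \\ \hline
Average & & & & 5.15 & 4.43 & 0.65 & $-1.94$ & 3.0 & 3072.1(0.6) & 3069.7 \\ \hline
\end{tabular}
\end{center}
\end{table}

On average the old correction is $(9.6 \pm 4.4) \times 10^{-4}$ and the new one is $(-1.3 \pm 1.5) \times 10^{-4}$. In units of $10^{-4}$, the new error consists of 0.94 from $J$, 0.13 from recoil, 0.56 from $V_x$, and 0.97 from the overall size of $\delta_V$. Each is taken to be fully correlated among nuclei. The new $\Ft$ values are consistent with a constant, with $\chi^2/{\rm d.f.} = 6.0/9$. Their average is
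\be
\Ft = 3069.7 \pm 0.59 \pm 0.36 \pm 1.01 \pm 0.45~{\rm s}~.
\ee
The first three errors are those of the survey: statistical, $\delta_R'$, and the energy-independent quasielastic term \cite{SGR}. The last replaces the error of 1.36 s due to $\delta_E$. We find
\be
|V_{ud}| = 0.97407(21)_{\Ft}(10)_{\Delta_R^V} = 0.97407(23)~,~~~ \Sigma = 0.9991(6)~.
\ee
The unitarity deficit falls from $2.7\sigma$ to $1.4\sigma$. The value of $|V_{ud}|$ agrees with $0.97402(42)$ from the most precise neutron measurements \cite{neutron}. The disagreement between $K_{\ell 3}$ and $K_{\mu 2}$ determinations of $|V_{us}|$ is unaffected.

This extraction inherits the survey's treatment of all other terms, and its error does not cover future revisions of them. These terms include $f$ \cite{He}, $\delta_C$, the energy-independent part of $\delta_{NS}$, and the $M$-independent constant in the $Z\alpha^2$ correction. A change of 0.1 in that constant moves $|V_{ud}|$ by $4 \times 10^{-5}$.

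The {\it ab initio} analyses \cite{abinitio} treat several of these terms differently. I make no numerical comparison with them and do not claim to supersede them on those terms. The result relevant to them is the magnetic term alone, for which the weighted average is
\be \label{eq:dA}
\delta_A = (0.8 \pm 0.9) \times 10^{-4}~.
\ee
From Eq.\ (\ref{eq:S}) one would have expected this higher-order term to be about $6 \times 10^{-4}$.

\section{Summary}

(1) The axial part of the $Z\alpha^2$ correction and the magnetic part of the energy-dependent nuclear correction belong to one amplitude, Eq.\ (\ref{eq:main}). Its strength is fixed by a commutator.

\noindent
(2) For positron emission the two parts have opposite signs. The survey has used both with a positive sign.

\noindent
(3) With form factors and binding included, their sum is small and insensitive to the nuclear excitation energy [Eq.\ (\ref{eq:dA})].

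\noindent
(4) The estimated error from the energy-dependent terms, previously the largest in $|V_{ud}|$, is reduced by a factor of three.

\noindent
(5) With other inputs unchanged, $|V_{ud}|$ moves from $0.97354(31)$ to $0.97407(23)$. The first row then agrees with unitarity within $1.4\sigma$.

\noindent
(6) The leading error now comes from the energy-independent part of $\delta_{NS}$. An {\it ab initio} calculation of the distribution of $\omega$ would test the estimate of $J$ directly.

\end{document}
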